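# The N-sum box is not optimal: unbounded entanglement gain for linear computation over a quantum multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled servers send quantum systems to a receiver, who wants a linear function of their data over a finite field. The N-sum box reduces the cost of this task by at most a factor of two. It was open whether it always achieves capacity, and whether any linear computation has a larger entanglement gain. We show that over every finite field the gain is unbounded. There are linear functions with $n$ outputs that entangled servers compute exactly with $O(\log n)$ qubits per server. Unentangled protocols and N-sum-box protocols need $\Omega(n)$ per server, even with arbitrary block length, nonlinear processing and vanishing error. The separation comes from a capacity theorem for networks with many servers, proved with the polynomial Freiman–Ruzsa theorem. The N-sum box also fails for uncoded replicated data. With linear precoding, it fails for six independent inputs.

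## 1. Introduction

### 1.1 The model

Let $p$ be prime, $\mathbb F=\mathbb F_p$ and $\chi(y)=e^{2\pi iy/p}$. Logarithms and entropies are in base $p$.

In a *linear computation problem*, each server stores a linear function of a data vector, and a receiver wants another linear function of it. This is the LC-QMAC problem proposed by Yao and Jafar [2]. A protocol handles $L$ independent instances. Server $j$ sends a quantum system of dimension $d_j$, and the receiver, who has no prior entanglement, measures. The cost is $L^{-1}\sum_j\log d_j$.

The optimal cost of a class of protocols is the infimum of the limiting cost as $L\to\infty$, with error tending to zero on uniform data. Capacity is its reciprocal. Shared randomness is allowed, and can be fixed by averaging. We compare three optimal costs.

- **Ent.** The servers share any state, apply data-dependent local unitaries, and send their systems, as in [2].
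- **Box.** The same, but the unitaries are products of Pauli operators $\mathsf X(\cdot)\mathsf Z(\cdot)$ whose labels are arbitrary functions of the local data. This includes any collection of N-sum boxes, over any fields, with arbitrary classical processing.
- **Un.** There is no entanglement. Each server sends a quantum state depending on its data. This includes all classical protocols.

In a Box protocol the servers could send their Pauli labels instead, and the receiver could prepare the state itself. Hence
$$\mathrm{Ent}\le \mathrm{Box},\qquad \mathrm{Un}\le 2\,\mathrm{Box}.\tag{1}$$
The ratio $\mathrm{Un}/\mathrm{Ent}$ is called the distributed superdense coding gain.

### 1.2 Previous results

Allaix et al. [1], building on work of Song and Hayashi, introduced the N-sum box as a tool for finding these capacities. They were "cautiously optimistic" that the stabilizer construction exhausts what is possible for linear computations.

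Yao and Jafar proved that N-sum boxes are optimal for scalar sums of arbitrarily replicated data [2]. They proved the same for all linear functions of three independent inputs [3]. Hu et al. [4] and Meng and Ramamoorthy [5] developed precoding schemes for more servers. Recent results on storage repair [6] and dense network coding [7] also obtain a factor of two.

Two questions are posed in [2]:

1. Does the N-sum box suffice for every linear computation?
2. Can the gain for a linear computation exceed 2?

Larger gains are known for other tasks. Examples are certain nonlinear partial functions [2, 9] and a single-instance modular promise problem [8]. These do not give a capacity separation for a linear function over a field.

### 1.3 New results

We answer both questions.

**Theorem 1 (unbounded gain).** Fix a prime $p$.

(a) For every $n\ge2$ there is an explicit linear computation problem with $n$ output symbols and $K+1$ servers, where $K\ge n$, such that
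$$\mathrm{Ent}\le K\log(2n)+n,\qquad \mathrm{Box}\ge \frac{Kn}{50},\qquad \mathrm{Un}\ge \frac{Kn}{25}.$$
The entangled protocol has $L=1$ and zero error. Thus $\mathrm{Box}/\mathrm{Ent}$ and $\mathrm{Un}/\mathrm{Ent}$ are both $\Omega(n/\log n)$.

(b) For infinitely many $K$ there is a problem with $K+1$ servers for which both ratios are at least $(\log K)^{1/44}$.

The lower bounds in (a) have the largest possible order, since $n$ classical symbols per server suffice for any solvable linear problem with $n$ outputs.

Theorem 1 rests on a general capacity theorem. A *template* $\mathcal T$ consists of a space $W$ of dimension $w$, a subspace $A$ of dimension $n\ge1$, and subspaces $W_1,\dots,W_m$. It defines the following problem $\mathcal T_t$.

> For each type $\tau\in[m]$ there are $t$ ordinary servers. An ordinary server $j$ of type $\tau$ holds $x_j\in W_\tau$. Server $0$ holds $g=a+\sum_jx_j$, where $a\in A$. The variables $a$ and $x_j$ are independent. The receiver wants $a$.

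For a linear functional $u$ on $W^L$, let $u|_\tau$ be its restriction to $W_\tau^L$. Define
$$\lambda=\inf\Big\{\frac1L\sum_\tau \dim (W_\tau^L/N_\tau)\ :\ L\ge1,\ N_\tau\le W_\tau^L,\ A^L\cap\sum_\tau N_\tau=0\Big\},$$
$$\kappa=\inf\Big\{\frac1L\sum_\tau H(u|_\tau)\ :\ L\ge 1,\ u\in (W^L)^*\text{ random},\ u|_{A^L}\text{ uniform}\Big\}.$$
Taking annihilators shows that $\lambda$ is the second infimum restricted to $u$ uniform on a subspace.

**Theorem 2 (many-server capacity).** For every template,
$$\lim_{t\to\infty}\frac{\mathrm{Un}(\mathcal T_t)}t=\lambda,\qquad \lim_{t\to\infty}\frac{\mathrm{Box}(\mathcal T_t)}t=\frac\lambda2,$$
and for every $t$,
$$\frac{t\kappa-2w}3\le \mathrm{Ent}(\mathcal T_t)\le t\kappa+n .$$

So unentangled protocols and N-sum boxes are governed by dimensions of subspaces, while general entangled protocols are governed by entropies of arbitrary distributions. We prove Theorem 1 by showing that $\lambda/\kappa$ is unbounded.

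The next two theorems concern the narrower storage models in the literature.

**Theorem 3 (uncoded data).** For every prime $p$ there is a linear computation problem in which each server stores a subset of the independent data symbols and $\mathrm{Ent}<\mathrm{Un}/2\le\mathrm{Box}$.

When the servers hold independent inputs, the cut-set bound limits the gain to 2. Call a protocol a *linear box protocol* if it uses N-sum boxes in characteristic $p$ with $\mathbb F_p$-linear precoding.

**Theorem 4 (independent inputs).** For every prime $p\equiv1\pmod 3$ there is a problem with six servers, each holding one independent symbol, for which
$$3\le \mathrm{Ent}\le 3+6\log_p10,$$
while every linear box protocol, of any block length, costs at least $3.1$. So linear box protocols are suboptimal when $p>10^{60}$.

The protocols in Theorems 1, 3 and 4 make no errors, so these theorems also hold for zero-error capacity. Theorems 1 and 3 extend to every finite field: reading the same matrices over $\mathbb F_{p^r}$ gives $r$ independent copies of the problem over $\mathbb F_p$.

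**Sources of the methods.** The entangled protocol is a distributed Bernstein–Vazirani algorithm [10], related to the phase protocols of [8, 11]. The converse starts with a Fourier expansion of the kind used for leakage resilience [12]. It then combines the polynomial Freiman–Ruzsa theorem [13] with $\ell^2$-flattening [15] and a density-restoring partition [16]. The lattice lifting in Theorem 4 is in the spirit of [18, 19].

**Notation.** We write $\mathbf W=W^L$ and $\mathbf A=A^L$. Matrix norms $\|\cdot\|_q$ are Schatten norms. For a distribution $\mu$ on a vector space, $\hat\mu(u)=\sum_x\mu(x)\chi(u(x))$.

## 2. The upper bounds in Theorem 2

Take subspaces $N_\tau$ as in the definition of $\lambda$. Let server $0$ send $g$, and let each server of type $\tau$ send $x_j$ modulo $N_\tau$. The receiver learns $a$ modulo $\sum N_\tau$, which determines $a$. Hence $\mathrm{Un}\le t\lambda+w$.

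Only the sum of the messages of each type is needed. A two-sum box delivers two symbols of the sum of two servers' messages for two qudits in total [1, 3]. Pairing servers of the same type gives $\mathrm{Box}\le\lceil t/2\rceil\lambda+w$.

**Lemma 5 (phase protocol).** Let $\emptyset\ne Z\subseteq\mathbf A^*$. For each $z\in Z$ choose an extension $u_z\in\mathbf W^*$, and suppose $u_z|_\tau$ takes at most $d_\tau$ values. Then there is an entangled protocol in which server $0$ sends $nL$ qudits, each server of type $\tau$ sends a system of dimension $d_\tau$, and the success probability is $|Z|/|\mathbf A|$ on every input.

*Proof.* The servers share the state
$$|Z|^{-1/2}\sum_{z\in Z}|z\rangle_0\otimes\bigotimes_j\big|\,u_z|_{\tau(j)}\big\rangle_j .$$
Server $0$ multiplies $|z\rangle$ by $\chi(u_z(g))$. Server $j$ multiplies $|v\rangle$ by $\chi(-v(x_j))$. The total phase on branch $z$ is $\chi(u_z(a))=\chi(z(a))$.

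The receiver erases the ordinary registers, which are functions of $z$. It is left with $|Z|^{-1/2}\sum_z\chi(z(a))|z\rangle$. A Fourier measurement returns $a$ with probability $|Z|/|\mathbf A|$. ∎

The map $z\mapsto u_z$ need not be linear. This freedom is the source of the gain.

Now take $u$ as in the definition of $\kappa$, and form $L'$ independent copies. With probability $1-o(1)$, each of the $m$ restrictions lies in a typical set of size $p^{L'(H(u|_\tau)+o(1))}$. The restriction to $A^{LL'}$ is uniform, so a $1-o(1)$ fraction of all $z$ have an extension with typical restrictions. Lemma 5 gives $\mathrm{Ent}\le t\kappa+n$.

## 3. The lower bounds in Theorem 2

Throughout this section we give $g$ to the receiver, who then performs server $0$'s operation itself. The received state $\rho(x)$ then depends only on $x=(x_j)$. Put
$$\hat\rho(u)=\mathbb E_x\,\chi\Big(u\big(\textstyle\sum_jx_j\big)\Big)\rho(x),\qquad u\in\mathbf W^*.$$
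Let $\tilde a$ be the receiver's output, and put $\varphi(z)=\mathbb E\,\chi(z(\tilde a-a))$ for $z\in\mathbf A^*$. Then $|\varphi|\le1$, and the success probability is $s=\mathbb E_z\varphi(z)$.

**Lemma 6.** Every $z\in \mathbf A^*$ has an extension $u_z$ with $\|\hat\rho(u_z)\|_1\ge|\varphi(z)|/|\mathbf W|$.

*Proof.* Let $\{\Pi_b(g)\}_b$ be the decoding measurement. The operator $O(g)=\sum_b\chi(z(b))\Pi_b(g)$ has operator norm at most 1. So do the coefficients in its expansion $O(g)=\sum_u\chi(u(g))O_u$. Averaging over $a$ gives
$$\varphi(z)=\mathbb E_{a,x}\,\chi(-z(a))\operatorname{Tr}\Big[O\big(a+\textstyle\sum_j x_j\big)\rho(x)\Big]=\displaystyle\sum_{u:\,u|_{\mathbf A}=z}\operatorname{Tr}[O_u\hat\rho(u)].$$
The sum has at most $|\mathbf W|$ terms. ∎

### 3.1 Entangled protocols

Let server $j$, of type $\tau$, apply the unitary $U_j(x_j)$. For $v\in(W_\tau^L)^*$ put
$$\Lambda_j(v)=\mathbb E_{x_j}\,\chi(v(x_j))\,U_j(x_j)\otimes\overline{U_j(x_j)}.$$
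By Parseval's identity, $q_j(v)=\|\Lambda_j(v)\|_2^2/d_j^2$ is a probability distribution.

The matrix $\hat\rho(u)$ is obtained by applying $\mathrm{id}\otimes\bigotimes_j\Lambda_j(u|_{\tau(j)})$ to the initial density matrix, which has $2$-norm at most 1. Therefore
$$\|\hat\rho(u)\|_1^2\le\Big(d_0\prod_jd_j\Big)\|\hat\rho(u)\|_2^2\le d_0\prod_jd_j^3\,q_j(u|_{\tau(j)}).$$

If the error is $o(1)$, then $|\varphi(z)|\ge\frac12$ for a $1-o(1)$ fraction of $z$. For these $z$, Lemma 6 gives
$$\sum_j\log\frac1{q_j(u_z|_{\tau(j)})}\le 3L\cdot\text{cost}+2wL+2.$$
Average over these $z$, and use that entropy is at most cross-entropy. The remaining $z$ change each entropy by $o(L)$. So, for uniform $z$,
$$t\kappa L\le\sum_jH(u_z|_{\tau(j)})\le3L\cdot\text{cost}+2wL+o(L).$$
This proves $\mathrm{Ent}\ge(t\kappa-2w)/3$.

### 3.2 The large Fourier coefficients of one message

We first replace a quantum message by a classical distribution, namely the error of the pretty good measurement.

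**Lemma 7.** Let $x\mapsto\rho(x)$ map an $\mathbb F$-space $G$ to states of dimension $d$, and put $\hat\rho(u)=\mathbb E_x\chi(u(x))\rho(x)$. There is a distribution $\mu$ on $G$ with $\mu\le d/|G|$ pointwise and $\hat\mu(u)\ge\|\hat\rho(u)\|_1^2$ for all $u$.

*Proof.* Let $\bar\rho=\mathbb E_x\rho(x)$, take inverses on its support, and put
$$\mu(e)=|G|^{-1}\,\mathbb E_x\operatorname{Tr}\big[\bar\rho^{-1/2}\rho(x+e)\bar\rho^{-1/2}\rho(x)\big].$$
This is nonnegative and sums to 1. Bounding the last factor $\rho(x)$ by the identity gives $\mu(e)\le d/|G|$.

Direct expansion gives $\hat\mu(u)=\|\bar\rho^{-1/4}\hat\rho(u)\bar\rho^{-1/4}\|_2^2$. Since $\|\bar\rho^{1/4}\|_4=1$, Hölder's inequality shows that this is at least $\|\hat\rho(u)\|_1^2$. ∎

We use two published theorems about a nonempty set $B\subseteq\mathbb F_p^k$ and a real number $T\ge2$. The implied constants depend only on $p$.

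- **Balog–Szemerédi–Gowers** [14, §2.5]. If $b_1+b_2=b_3+b_4$ has at least $|B|^3/T$ solutions in $B$, then some $B'\subseteq B$ has $|B'|\ge T^{-O(1)}|B|$ and $|B'+B'|\le T^{O(1)}|B'|$.
- **Polynomial Freiman–Ruzsa** (Gowers, Green, Manners and Tao [13]). If $|B+B|\le T|B|$, then $B$ is covered by $T^{O(1)}$ cosets of a subspace of size at most $|B|$.

Fix $\eta\in(0,\frac12]$. Call a distribution $\mu$ on $G$ *spread* if $\mu(x+V)\le(|V|/|G|)^\eta$ for every coset of every subspace $V$.

**Lemma 8.** There is $C_0=C_0(p,\eta)$ such that, for every spread $\mu$ and every $\varepsilon\in(0,\frac12]$,
$$\sum_u|\hat\mu(u)|^{r}\le2^{C_0}|G|^\varepsilon,\qquad\text{where } r=\varepsilon^{-C_0}.$$

*Proof.* Write $D(\mu)=\sum_u|\hat\mu(u)|^2=|G|\,\|\mu\|_2^2$. Put $M=\|\mu\|_2^{-2}$ and $T=2D(\mu)/D(\mu*\mu)$. Then $T\ge2$ and $\|\mu*\mu\|_2^2\ge1/(TM)$. Let
$$B=\Big\{x:\ \frac1{100TM}\le\mu(x)\le\frac{100T}M\Big\}.$$

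The part of $\mu$ above this range has $\ell^1$ norm at most $1/(100T)$. The part below it has $\ell^2$ norm at most $(100TM)^{-1/2}$. By Young's inequality, the restriction $\mu_B$ satisfies
$$\|\mu_B*\mu_B\|_2\ge(1-0.02-0.2)(TM)^{-1/2}.$$
So $B$ contains at least $T^{-O(1)}M^3$ additive quadruples. It contains at most $|B|^3$ of them, and hence $T^{-O(1)}M\le|B|\le100TM$.

The two quoted theorems now give a subspace $V$ with $|V|\le|B|$, one of whose cosets contains $T^{-O(1)}|B|$ points of $B$. Thus, for some $C_1=C_1(p)\ge1$,
$$|V|\le T^{C_1}M,\qquad\mu(x+V)\ge T^{-C_1}.$$
Spreadness gives $T^{-C_1}\le(T^{C_1}/D(\mu))^\eta$. So $T\ge D(\mu)^c$ with $c=\eta/(2C_1)$, which means
$$D(\mu*\mu)\le2D(\mu)^{1-c}.$$

Convolution preserves spreadness, and $D(\mu)\le|G|$. Iterating $k$ times gives
$$\sum_u|\hat\mu(u)|^{2^{k+1}}\le2^{1/c}|G|^{(1-c)^k}.$$
Take $k=\lceil c^{-1}\ln(1/\varepsilon)\rceil$ and $C_0=2+1/c$, so that $2^{k+1}\le r$. ∎

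**Lemma 9.** Let $C_0,\varepsilon,r$ be as in Lemma 8, and let $0<\theta\le1$. Let $\mu$ be any distribution on $G$ with $\mu\le d/|G|$. Consider a list of functionals $u$, with repetitions allowed, all satisfying $|\hat\mu(u)|\ge\theta$. Then there is a subspace $N$ of index at most $(2d/\theta)^{1/(1-\eta)}$ such that at least a fraction
$$2^{-C_0}(\theta/4)^{r+1}|G|^{-\varepsilon}$$
of the list has the same restriction to $N$.

*Proof.* We split $\mu$ into pieces. While the remaining mass is at least $\theta/2$, let $\mu'$ be the normalized remainder. Choose a coset $x+N$ of least dimension with $\mu'(x+N)\ge(|N|/|G|)^\eta$. One exists, because $G$ qualifies. Remove the remaining mass on this coset as the next piece.

By minimality, the normalized piece, translated to $N$, is spread on $N$. Also $\mu'(x+N)\le(2d/\theta)|N|/|G|$, which gives the bound on the index of $N$.

The process ends with $\mu=\sum_i\alpha_i\mu_i+\nu$, where the $\mu_i$ are the normalized pieces and $\nu$ has mass less than $\theta/2$. Each listed $u$ satisfies $\sum_i\alpha_i|\hat\mu_i(u)|\ge\theta/2$. So the pieces with $|\hat\mu_i(u)|\ge\theta/4$ have total weight at least $\theta/4$.

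By averaging, one piece $\mu_i$ has $|\hat\mu_i(u)|\ge\theta/4$ for at least a $\theta/4$ fraction of the list. Let $N$ be its subspace. By Lemma 8, these $u$ have at most $2^{C_0}(4/\theta)^r|G|^\varepsilon$ different restrictions to $N$. Take the most common one. ∎

### 3.3 Unentangled protocols

**Proposition 10.** For each $\eta\in(0,\frac12]$ there is $C=C(p,\eta)$ such that the following holds whenever $t\ge(2mw)^C$. Consider unentangled protocols for $\mathcal T_t$, with $L\to\infty$, in which the receiver is given $g$. Suppose the ordinary servers have limiting total cost $R$, and the success probability is $s\ge p^{-(\sigma+o(1))L}$. Then
$$R\ge(1-\eta)^2\,t\,(\lambda-\eta-m\sigma).$$

*Proof.* Here $O(1)$ denotes quantities bounded independently of $L$. Put $\varepsilon=\eta/(2m^2w)$ and $r=\varepsilon^{-C_0}$. We may assume $s\ge1/|\mathbf A|$, since guessing achieves this.

The set $Z=\{z:|\varphi(z)|\ge s/2\}$ has density at least $s/2$ in $\mathbf A^*$. Without entanglement, $\hat\rho(u)$ is the tensor product of the individual messages' Fourier coefficients. Let $\mu_j$ be the distribution that Lemma 7 assigns to server $j$. By Lemma 6, every $z\in Z$ satisfies
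$$\prod_j\hat\mu_j(u_z|_{\tau(j)})\ge\Big(\frac s{2|\mathbf W|}\Big)^2\ge p^{-6wL}.\tag2$$
Every factor lies in $[0,1]$.

We process the types one at a time, shrinking $Z$. Let $\Delta_\tau$ be the average of $\log d_j$ over the servers of type $\tau$. At least $\eta t$ of them have $\log d_j\le\Delta_\tau/(1-\eta)$. By (2), for each $z\in Z$ one of these servers has
$$\hat\mu_j(u_z|_\tau)\ge\theta:=p^{-6wL/(\eta t)}.$$
Keep at least a $1/t$ fraction of $Z$ on which this server is the same, and apply Lemma 9. We obtain a subspace $N_\tau\le W_\tau^L$ with
$$\dim(W_\tau^L/N_\tau)\le\frac{\Delta_\tau}{(1-\eta)^2}+\frac{12wL}{\eta t}+O(1),\tag3$$
such that all retained $u_z$ agree on $N_\tau$. The retained fraction of $Z$ is at least $p^{-\delta L-O(1)}$, where
$$\delta=w\varepsilon+\frac{6w(r+1)}{\eta t}.$$

After all $m$ types, $Z$ has density at least $p^{-(\sigma+m\delta+o(1))L}$. The remaining $u_z$ agree on $\mathcal N=\sum N_\tau$. So the remaining $z$ agree on $I=\mathbf A\cap\mathcal N$, and their density is at most $1/|I|$. Hence
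$$\dim I\le(\sigma+m\delta+o(1))L.$$

Let $\mathcal N'$ be a complement of $I$ in $\mathcal N$. The subspaces $N_\tau\cap\mathcal N'$ are admissible in the definition of $\lambda$, and each has codimension at most $\dim I$ in $N_\tau$. Together with (3), this gives
$$\lambda\le\frac R{(1-\eta)^2t}+\frac{12mw}{\eta t}+m^2\delta+m\sigma.$$
Finally, $m^2w\varepsilon=\eta/2$, and $r$ is bounded by a polynomial in $mw$. So the two middle terms total at most $\eta$ when $C$ is large enough. ∎

Taking $\sigma=0$, then $t\to\infty$, then $\eta\to0$ gives $\liminf\mathrm{Un}(\mathcal T_t)/t\ge\lambda$. The bound on Box follows from (1). This completes the proof of Theorem 2.

## 4. Separating dimension from entropy

The next lemma says that sparse random hashing preserves a constant fraction of rank, for every block length $L$. We will apply it where hashing destroys almost all of the entropy.

Let $S:W\otimes\mathbb F^L\to\mathcal H$ be a linear map into an $\mathbb F$-space. For $V\le W$ put $\operatorname{rk}(V)=\dim S(V\otimes\mathbb F^L)$.

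**Lemma 11.** Let $f_1,\dots,f_k\in W$, and let $V\le\operatorname{span}(f_1,\dots,f_k)$ have dimension at most $n$. Choose $\beta_i\in[n]$ and $\xi_i\in\{0,1\}$ uniformly and independently. Let $V'$ be the span of the $n$ vectors $\sum_{i:\beta_i=b}\xi_if_i$, for $b\in[n]$. Then
$$\mathbb E\operatorname{rk}(V')\ge\operatorname{rk}(V)/6.$$

*Proof.* Write $S_iy=S(f_i\otimes y)$.

*Step 1: a greedy process depending only on $\beta$.* Start with $Y_1=\dots=Y_n=\mathbb F^L$ and $I=0\le\mathcal H$. At step $i$, put $b=\beta_i$, and let $\delta_i$ be the rank of the map $Y_b\to\mathcal H/I$ induced by $S_i$. Simultaneously replace $Y_b$ by the kernel of this map and $I$ by $I+S_iY_b$.

Write $Y_b^\circ$ and $I^\circ$ for the final spaces. Then
$$D:=\sum_i\delta_i=\dim I^\circ=\sum_b\operatorname{codim}Y_b^\circ.$$
The index $\beta_i$ is independent of the state before step $i$. The spaces $Y_b$ only shrink, and $I$ only grows. Hence
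$$\mathbb E\,\delta_i\ge\mathbb E\,\frac1n\sum_b\operatorname{rank}(S_i:Y_b^\circ\to\mathcal H/I^\circ).$$
Since $V$ lies in the span of the $f_i$, every $b$ satisfies
$$\sum_i\operatorname{rank}(S_i:Y_b^\circ\to\mathcal H/I^\circ)\ge\dim S(V\otimes Y_b^\circ)-D\ge\operatorname{rk}(V)-n\operatorname{codim}Y_b^\circ-D.$$
Averaging over $b$ gives $\mathbb ED\ge\operatorname{rk}(V)-2\,\mathbb ED$. Thus $\mathbb ED\ge\operatorname{rk}(V)/3$.

*Step 2: for fixed $\beta$, we show $\mathbb E_\xi\operatorname{rk}(V')\ge D/2$.* Define $T_i:(\mathbb F^L)^n\to\mathcal H$ by $T_i(y_1,\dots,y_n)=S_iy_{\beta_i}$. Then $\operatorname{rk}(V')=\operatorname{rank}\sum_i\xi_iT_i$.

Let $X_i$ and $I_i$ be the values of $\bigoplus_bY_b$ and $I$ after step $i$. By construction,
$$T_iX_{i-1}\subseteq I_i,\qquad T_iX_i\subseteq I_{i-1},$$
and $T_i$ induces an isomorphism $X_{i-1}/X_i\to I_i/I_{i-1}$ between spaces of dimension $\delta_i$.

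Choose bases adapted to these two chains. They give a square submatrix of $\sum\xi_iT_i$ whose $i$-th column block corresponds to $X_{i-1}/X_i$ and whose $i$-th row block corresponds to $I_i/I_{i-1}$. Let $M_i$ be its submatrix on the blocks $i,\dots,k$.

The inclusions show that $M_{i+1}$ does not involve $\xi_1,\dots,\xi_i$. They also show that $\xi_i$ occurs in $M_i$ only in block $(i,i)$, as $\xi_iE_i$ with $E_i$ invertible.

Take the Schur complement of a maximal nonsingular submatrix of $M_{i+1}$. This gives
$$\operatorname{rank}M_i\ge\operatorname{rank}M_{i+1}+\operatorname{rank}(\xi_iE_i+P_i),$$
where $P_i$ does not depend on $\xi_i$. Since $\operatorname{rank}P_i+\operatorname{rank}(E_i+P_i)\ge\delta_i$, the last term has mean at least $\delta_i/2$. Summing over $i$ finishes the proof. ∎

### Proof of Theorem 1(a)

Let $W$ be the space of all functions $\mathbb F^n\to\mathbb F$, and let $A$ be the linear functions. Take one type for each map $\pi:\mathbb F^n\to[n]\times\{0,1\}$. Let $W_\pi$ consist of the functions that depend only on $\pi(z)$.

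Thus $w=p^n$ and $m=(2n)^{p^n}$. Put $t=\lceil(2mw)^{C(p,1/2)}\rceil$ and $K=mt$.

*The protocol.* Identify $A^*$ with $\mathbb F^n$, and let $u_z$ be evaluation at $z$. Its restriction to $W_\pi$ is determined by $\pi(z)$, so it takes at most $2n$ values. Lemma 5 gives a zero-error protocol with $L=1$ and cost at most $K\log(2n)+n$.

*The lower bound.* Let $(N_\pi)$ be admissible in the definition of $\lambda$, and let $S$ be the quotient map by $\sum N_\pi$. Then
$$\operatorname{rk}(A)=nL,\qquad\operatorname{rk}(W_\pi)\le\dim(W_\pi^L/N_\pi).\tag4$$
Apply Lemma 11 with $V=A$ and with the $f_i$ equal to the indicator functions of the points of $\mathbb F^n$. Then $\pi=(\beta,\xi)$ is a uniformly random type, and $V'\le W_\pi$. Hence $\lambda\ge mn/6$.

Since $mn\ge75$, Proposition 10 with $\eta=\frac12$ gives
$$\mathrm{Un}\ge\frac t4\Big(\frac{mn}6-\frac12\Big)\ge\frac{Kn}{25}.\tag5$$
By (1), $\mathrm{Box}\ge Kn/50$. ∎

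### Proof of Theorem 1(b)

We hash in stages to reduce the number of types. Keep $W$ and $A$ as above, with $n=12^\ell$. Let $\Omega$ be the set of nonzero vectors in $\mathbb F^n$ of Hamming weight at most 12, so that $|\Omega|\le(pn)^{12}$.

Split the support of any vector $v$ into consecutive groups of 12, with the last group possibly smaller. This writes $v$ as a sum of $\lceil\operatorname{wt}(v)/12\rceil$ distinct elements of $\Omega$, which we call its *chunks*.

A type is a sequence of $\ell$ maps $(\beta_i,\xi_i):\Omega\to[n]\times\{0,1\}$. Given a type, put $v_0(z)=z$ and
$$v_i(z)=\sum_{y\text{ a chunk of }v_{i-1}(z)}\xi_i(y)\,e_{\beta_i(y)}.$$
Let $V_i\le W$ be the span of the coordinate functions of $v_i$. Then $V_0=A$. Set $W_\tau=V_\ell$.

By induction, $\operatorname{wt}(v_i(z))\le12^{\ell-i}$, and $v_\ell(z)\in\{0,e_1,\dots,e_n\}$. Lemma 5 gives $\mathrm{Ent}\le K\log(n+1)+n$.

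For $y\in\Omega$, let $f_y(z)$ indicate that $y$ is a chunk of $v_{i-1}(z)$. Then $v_{i-1}=\sum_yf_y\,y$, so $V_{i-1}$ lies in the span of the $f_y$. For a random type, Lemma 11 gives $\mathbb E\operatorname{rk}(V_i)\ge\mathbb E\operatorname{rk}(V_{i-1})/6$. By (4),
$$\lambda\ge mn/6^\ell=m2^\ell.$$

Choose $t$ as in part (a). Then $\mathrm{Un}$ and $\mathrm{Box}$ are $\Omega(K2^\ell)$, so both ratios are $\Omega(2^\ell/\ell)$. Also $m=(2n)^{\ell|\Omega|}$, so $\log K=O_p(\ell^2\,12^{12\ell})$. Since $12^{12}<2^{44}$, the claim follows for large $\ell$. ∎

## 5. Uncoded data: proof of Theorem 3

Start from the problem in Theorem 1(a), and note that $K$ is even. Keep its $K$ ordinary servers. Replace server $0$ by servers $P_k$ and $Q_k$, for $k\in[K]$. The data are the following independent vectors, each regarded as a tuple of symbols in a fixed basis.

| Data | Stored at |
|---|---|
| $x_{jk}\in W_{\tau(j)}$ | ordinary server $j$ and $P_k$ |
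| $a_k\in A$ | $P_k$ |
| $y_k\in W$ | $P_k$ and $Q_k$ |
| $b_k\in A$, $c_k\in\mathbb F^n$ | $Q_k$ |

The receiver wants
$$F_1=\sum_k\Big(a_k+y_k+\sum_jx_{jk}\Big),\qquad F_2=\sum_k(a_k+b_k),\qquad F_3=\sum_kc_k.$$

**The protocol.** Server $P_k$ knows the $k$-th summand of $F_1$. So the servers $P_k$ deliver $F_1$ with two-sum boxes at cost $Kw/2$.

The servers also share a uniform superposition over $z\in\mathbb F^n$. Ordinary server $j$ holds $|\pi_j(z)\rangle$, where $\pi_j$ is its type, and each $Q_k$ holds $|z\rangle$. One further copy of $|z\rangle$ is forwarded unchanged by any one server.

Server $j$ applies the phase $\chi(-\sum_kx_{jk}(z))$. Server $Q_k$ applies the phase $\chi(b_k(z)-y_k(z))$ and then shifts its register by $c_k$.

The receiver subtracts the unchanged copy from the register of $Q_k$ and reads $c_k$. It erases the ordinary registers and applies the phase $\chi(F_1(z))$. The total phase is now $\chi(F_2(z))$, and a Fourier measurement gives $F_2$. Hence
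$$\mathrm{Ent}\le\tfrac12K(w+2n)+K\log(2n)+n.\tag6$$

**The lower bound.** Take a sequence of unentangled protocols with vanishing error, and pass to a subsequence on which each server's cost converges. Choose $k$ to minimize the combined cost of $P_k$ and $Q_k$, and write this cost as $w+2n+\sigma$.

Fix all data with index other than $k$ so that the error remains $o(1)$, and drop the index $k$. The receiver now decodes
$$F=(F_1,F_2,F_3)=(g+y,\ a+b,\ c),\qquad\text{where } g=a+\sum_jx_j.$$

Write $P$ and $Q$ for the two servers' messages, and $M$ for all the ordinary messages. The joint state of data and messages is a mixture of product states, so all its conditional entropies are nonnegative.

The vector $F$ has entropy $(w+2n)L$ and is independent of $M$. By Fano's inequality and data processing, $I(F;PQ\mid M)\ge(w+2n-o(1))L$. Therefore
$$0\le H(P\mid FM)\le H(PQ\mid FM)\le(\sigma+o(1))L.$$
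In particular $\sigma\ge0$. Since $(F_2,F_3)$ is independent of $(P,M,F_1)$, we also have $H(P\mid F_1M)\le(\sigma+o(1))L$.

Put $\Gamma=(g,y,b,c)$, which determines $F_1$. From $\Gamma$, $P$ and $M$, one can prepare $Q$, decode $F_2$ and recover $a$. So $H(a\mid\Gamma PM)=o(L)$. Since $(y,b,c)$ is independent of $(a,g,M)$,
$$H(a\mid gM)=H(a\mid\Gamma M)\le H(a\mid\Gamma PM)+H(P\mid\Gamma M)\le(\sigma+o(1))L.$$

Conditional min-entropy is at most conditional entropy, and it equals minus the logarithm of the optimal guessing probability [17]. So $a$ can be guessed from $g$ and $M$ with probability at least $p^{-(\sigma+o(1))L}$.

By Proposition 10 and the calculation in (5), the ordinary servers have total cost at least $Kn/25-K\sigma/4$. The $K$ pairs $(P_k,Q_k)$ cost at least $K(w+2n+\sigma)$. Adding these, and using $\sigma\ge0$,
$$\mathrm{Un}\ge K(w+2n)+\frac{Kn}{25}.$$
Comparing with (6), we get $\mathrm{Ent}<\mathrm{Un}/2$ whenever $n/50>\log(2n)+1$. ∎

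## 6. Independent inputs: proof of Theorem 4

Let $\zeta\in\mathbb F_p$ be a primitive cube root of unity. The six servers hold $x_0,x_1,x_2,x'_0,x'_1,x'_2$. The receiver wants
$$y_a=x_a+\sum_{b=0}^2\zeta^{ab}x'_b,\qquad a=0,1,2.$$
The Holevo bound gives $\mathrm{Ent}\ge3$.

**The protocol.** Let $\omega=e^{2\pi i/3}$. The ring map $\mathbb Z[\omega]\to\mathbb F_p$ sending $\omega$ to $\zeta$ has kernel generated by an element of modulus $\sqrt p$. The lattice $\mathbb Z[\omega]$ has covering radius $1/\sqrt3$. So each server can lift its symbol to an element of $\mathbb Z[\omega]$ of modulus at most $\sqrt{p/3}$.

The lifted outputs, computed with $\omega$ in place of $\zeta$, have modulus at most $4\sqrt{p/3}$. Choose a prime $\ell$ with $5\sqrt p<\ell\le10\sqrt p$. Then the lifted outputs are determined by their residues modulo $\ell$.

Identify $\mathbb Z[\omega]/(\ell)$ with $\mathbb F_\ell^2$, and let $R$ be the matrix of multiplication by $\omega$. Then $\det R=1$ and $I+R+R^2=0$. Put $D=\operatorname{diag}(1,-3)$. Consider the transfer matrix of rank 6 whose $a$-th block row is
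$$\big(\delta_{a0}D,\ \delta_{a1}D,\ \delta_{a2}D,\ I,\ R^{a},\ R^{2a}\big).$$

Let $J$ be the standard $2\times2$ symplectic matrix, so that $XJX^\top=(\det X)J$ for every $2\times 2$ matrix $X$. The symplectic product of block rows $a$ and $a'$ is
$$-3\delta_{aa'}J+\sum_bR^{(a-a')b}J=0.$$
By [1], this matrix is realized by a 6-sum box over $\mathbb F_\ell$. Let the first three servers precode by $D^{-1}$. The box then delivers the required residues, at cost $6\log_p\ell\le3+6\log_p10$.

**The lower bound.** A box over an extension of $\mathbb F_p$ is also a stabilizer box over $\mathbb F_p$, so we work over $\mathbb F_p$. In a linear box protocol the box output is linear in the data. If the error is below $1/2$, the desired vector must therefore be a linear function of that output.

Let $v_1,\dots,v_6\in\mathbb F^3$ be the servers' coefficient vectors, with $v_1=(1,1,1)^\top$. Let server $k$ send $n_k$ qudits and use the precoder $E_k$. Composing the transfer matrix with the decoder gives $3L\times2n_k$ matrices $\Phi_k$ with
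$$\Phi_kE_k=v_k\otimes I_L,\qquad\sum_k\Phi_kJ_k\Phi_k^\top=0,$$
where each $J_k$ is nonsingular. The second identity is the self-orthogonality of the box.

The first identity shows that $E_k$ is injective. Put $e_k=2n_k-L\ge0$. Change basis so that the first $L$ columns of $\Phi_k$ are $v_k\otimes I_L$.

Let $B_k$ be the leading $L\times L$ block of $J_k$ in this basis. The matrix $J_k-\operatorname{diag}(B_k,0)$ has rank at most $2e_k$. It follows that $\operatorname{rank}B_k\ge L-e_k$, and that
$$\Psi=\sum_kv_kv_k^\top\otimes B_k\quad\text{has rank at most }2\sum_ke_k.$$

The quadratic form $y_0y_1+y_0y_2+y_1y_2$ equals 3 at $v_1$ and vanishes at the other five $v_k$. So the $L\times L$ blocks of $\Psi$ satisfy
$$(\Psi_{01}+\Psi_{02})+\Psi_{12}=3B_1.$$
Each of the two summands on the left has rank at most $\operatorname{rank}\Psi$. Hence $L-e_1\le4\sum_ke_k$, and so $\sum_ke_k\ge L/5$. The cost is
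$$\frac1L\sum_kn_k=3+\frac1{2L}\sum_ke_k\ge3.1.\qquad∎$$

## 7. What remains open

The networks in Theorems 1 and 3 are very large. Some growth is necessary for an unbounded gain, because the Holevo bound limits the gain to the number of servers. We do not know whether the gain can be polynomial in that number.

The bounds on Ent in Theorem 2 differ by a factor of three in the limit. The lower bound is proved only for unitary encoders.

Theorem 4 beats linear precoding by using an N-sum box in a different characteristic. For independent inputs, we do not know whether N-sum boxes with arbitrary nonlinear processing are always optimal.

## References

1. M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti, S. Jafar. N-sum box: an abstraction for linear computation over many-to-one quantum networks. arXiv:2304.07561.
2. Y. Yao, S. A. Jafar. The capacity of classical summation over a quantum MAC with arbitrarily distributed inputs and entanglements. *IEEE Trans. Inf. Theory* 70 (2024). arXiv:2305.03122.
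3. Y. Yao, S. A. Jafar. On the capacity of vector linear computation over a noiseless quantum multiple access channel with entangled transmitters. *IEEE Trans. Quantum Eng.* 6 (2025). arXiv:2407.01498.
4. L. Hu, M. Nomeir, A. Aytekin, Y. Shi, S. Ulukus, S. Guha. Entanglement-assisted coding for arbitrary linear computations over a quantum MAC. arXiv:2501.16296.
5. R. Meng, A. Ramamoorthy. Precoding-based protocols for entanglement assisted linear computation over a quantum many-to-one network. arXiv:2607.13756.
6. L. Hu, M. Nomeir, A. Aytekin, S. Ulukus. Breaking the storage-bandwidth tradeoff in distributed storage with quantum entanglement. arXiv:2601.10676.
7. I. George, B. Doolittle. Communication advantages from quantum dense network coding. arXiv:2607.08133.
8. H. Buhrman, W. van Dam, P. Høyer, A. Tapp. Multiparty quantum communication complexity. *Phys. Rev. A* 60 (1999).
9. A. Chakraborty, M. Banik, R. de Wolf. Exponential advantage of multipartite entanglement over quantum communication with applications to bounded-storage cryptography. arXiv:2607.27957.
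10. E. Bernstein, U. Vazirani. Quantum complexity theory. *SIAM J. Comput.* 26 (1997).
11. R. Batra, F. Kitagawa, R. Nishimaki, T. Yamakawa. Quantum leakage resilience of Shamir secret sharing. arXiv:2609.37276.
12. F. Benhamouda, A. Degwekar, Y. Ishai, T. Rabin. On the local leakage resilience of linear secret sharing schemes. CRYPTO 2018.
13. W. T. Gowers, B. Green, F. Manners, T. Tao. On a conjecture of Marton. *Ann. of Math.* 201 (2025). For general $p$: Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.
14. T. Tao, V. Vu. *Additive Combinatorics*. Cambridge University Press, 2006.
15. J. Bourgain, A. Gamburd. Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$. *Ann. of Math.* 167 (2008).
16. M. Göös, T. Pitassi, T. Watson. Query-to-communication lifting for BPP. FOCS 2017.
17. M. Tomamichel. *Quantum Information Processing with Finite Resources*. Springer, 2016.
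18. B. Nazer, M. Gastpar. Compute-and-forward: harnessing interference through structured codes. *IEEE Trans. Inf. Theory* 57 (2011).
19. R. Con, I. Tamo. Nonlinear repair of Reed–Solomon codes. *IEEE Trans. Inf. Theory* 68 (2022).
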